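\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\mb}{{\bar m}}
\newcommand{\TF}{\mathrm{TF}}

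\title{Covariant functionals and dynamics on finite null boundaries\\ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local polynomial functionals of the metric that transform semi-covariantly under the symmetry group of a finite null boundary, at every derivative order and in every dimension from four upwards. On shell they form a free polynomial algebra. Its generators are the symmetrized derivatives of the longitudinal extrinsic curvature, together with the successive anomalies of one functional of boost weight $-k-2$ for each $k\geq0$. The five known functionals are the case $k=0$ in four dimensions. All the multiplets obey one evolution equation, which equates the time derivative of a functional to the divergence of its anomaly, up to sources of lower order. We prove that symmetry fixes the linear part of this equation uniquely, and that no functional of negative weight is free of anomalies. Finally, we prove that the known recursive pattern cannot be continued to weight $-3$ by any local functional of the metric, however non-linear or singular.
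\end{abstract}

\section*{Introduction}

Symmetry organizes much of the dynamics of gravity on null hypersurfaces. At null infinity, Freidel and Pranzetti \cite{FP} built five quantities that transform into one another under super-translations, and recovered their evolution equations by looking for covariant combinations. The recursion they found extends to the higher-spin aspects that realize the $w_{1+\infty}$ algebra \cite{FPR,Geiller}.

A null boundary at finite distance has a similar symmetry group \cite{DGGP,CFP}, but its expansion and shear are dynamical. For this case De Simone \cite{DS1} constructed five functionals $\mathrm Q_w=(\cN_{ab},\cJ_a,\cA_{ab},\cP_a,\cT_{ab})$ of four-dimensional vacuum gravity, with boost weights $w=2,\dots,-2$, such that
\begin{equation}
\delta_{(\tau,Y)}\mathrm Q_w=(\tau\pa_v+\Lie_Y+w\dot\tau)\mathrm Q_w+(2-w)\,\mathrm Q_{w+1}\,\pa\tau ,
\tag{I}\label{pattern}
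\end{equation}
and showed that their evolution equations follow a similar pattern. Higher-spin aspects on such boundaries have been constructed by Ruzziconi and Zwikel in a self-dual sector \cite{RZ}, by Kmec, Mason and Ruzziconi by propagation along the hypersurface \cite{KMR}, and by De Simone with non-local dressings \cite{DS2}. These works exhibit particular covariant quantities. They leave open which others exist, whether symmetry really determines the equations, and whether \eqref{pattern} continues locally below $w=-2$.

In this work we answer these questions. Spacetime has dimension $d+2\geq4$, the cosmological constant is arbitrary unless stated otherwise, and the boundary may expand and shear. Following \cite{DS1}, we call $F$ semi-covariant if its only anomaly is a term $\pa^c\tau\,\sN_cF$, where $\sN_cF$ is another functional. Our results are the following.

\begin{enumerate}
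\item \emph{Classification} (Theorem \ref{thm:class}). On shell, every semi-covariant functional is a unique polynomial in the independent components of
\begin{equation}
K_{a_1\dots a_r}\quad(r\geq2),\qquad\qquad \sN_{c_1}\cdots\sN_{c_j}\cT^{(k)}_{ab}\quad(k,j\geq0).
\tag{II}
\end{equation}
Here $K_{a_1\dots a_r}$ are symmetrized derivatives of the longitudinal extrinsic curvature, and $\cT^{(k)}_{ab}$ is a covariant completion of the $\rho^{k+2}$ coefficient of the cut metric. We also give the off-shell classification and the finite transformation law.
\item \emph{Positivity} (Theorem \ref{thm:pos}). An anomaly-free functional has $w\geq0$, with equality only for scalar invariants of spacetime.
\item \emph{Dynamics} (Theorems \ref{thm:evol} and \ref{thm:rigid}). Each member $Q$ of weight $w$ of the multiplet of $\cT^{(k)}_{ab}$ obeys
\begin{equation}
(k+2-w)\,\nabla_\ell Q-\nabla^c\sN_cQ=\cB[Q],
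\tag{III}
\end{equation}
where $\cB$ is built from lower multiplets and vanishes for $k=0$. The left-hand side is the only first-order system that shares the anomaly pattern of the multiplet. For the equations of \cite{DS1}, invariance alone gives uniqueness.
\item \emph{Obstruction} (Theorem \ref{thm:nogo}). No local functional continues \eqref{pattern} to $w=-3$, and none solves the next equation of the higher-spin recursion.
\end{enumerate}

Several ingredients are known. The closest precedent for the classification is the analysis by Hollands, Kov\'acs and Reall \cite{HKR} of covariance under rescalings of the affine parameter at a \emph{fixed} cut, where metric derivatives are traded for curvature components and derivatives of both extrinsic curvatures. We use the same classical idea of passing to adapted coordinates, but we also displace the cut, which is what produces the multiplets. Invariants of null hypersurfaces have been studied through their intrinsic geometry \cite{NR,Dautcourt,KSS} and through canonical choices of frame \cite{BM}. The all-order transverse expansion is treated in \cite{MS}. The free data of a four-dimensional vacuum metric at a point are Penrose's exact set \cite{Penrose,AT}. At $k=0$, our transformation laws and equations are metric forms of the null rotations and Bianchi identities of \cite{DPPR}. Writing free field equations with Lorentz generators is an idea we take from Siegel \cite{Siegel}. To our knowledge the completeness, positivity, uniqueness and obstruction statements are new, as is the uniform non-linear hierarchy.

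Section \ref{s1} sets up the geometry. Section \ref{s2} classifies the functionals, and section \ref{s3} derives their evolution equations and proves uniqueness. Section \ref{s4} contains the obstruction. Two computations are deferred to the appendices.

\medskip
\noindent\emph{Notations and conventions}: The signature is mostly plus and $[\nabla_\mu,\nabla_\nu]X_\alpha=R_{\alpha\beta\mu\nu}X^\beta$. The Weyl tensor is $C_{\alpha\beta\mu\nu}$. Indices $a,b,c,e$ refer to the oriented $d$-dimensional cut $\cS$. A vector used as an index denotes contraction, and is inserted after all derivatives $\nabla$ have been taken. Angle brackets and $\TF$ denote the symmetric trace-free part. Quantities are evaluated on the boundary unless stated otherwise. ``On shell'' means for every Taylor series that solves $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$.

\section{Near-horizon geometry: review}\label{s1}

Let $\cH$ be a null hypersurface with coordinates $(v,x^a)$, where the $x^a$ are constant along the generators. Set $\ell=\pa_v$ and $e_a=\pa_a$, and let $n$ be the other null normal to the cuts of constant $v$, with $\ell\cdot n=-1$. The affine parameter $\rho$ along $n$ completes a Gaussian null chart,
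\begin{equation}
\dd s^2=-2\,\dd v\,\dd\rho+2V\dd v^2+q_{ab}(\dd x^a+U^a\dd v)(\dd x^b+U^b\dd v),
\label{metric}
\end{equation}
with $V=\rho\kappa+O(\rho^2)$ and $U^a=2\rho\pi^a+O(\rho^2)$. The longitudinal and transversal extrinsic curvatures are $K_{ab}=\frac12\pa_vq_{ab}$ and $L_{ab}=\frac12\pa_\rho q_{ab}$, and $\theta=K^a{}_a$. We write $D_a$, $\Gamma^c_{ab}$ and $\cR_{abce}$ for the derivative, connection and curvature of $q_{ab}$. On $\cH$,
\begin{equation}
\begin{aligned}
\nabla_\ell\ell&=\kappa\ell, &\nabla_\ell e_a&=\nabla_a\ell=\pi_a\ell+K_a{}^be_b,\\
\nabla_\ell n&=-\kappa n+\pi^ae_a,\qquad &\nabla_an&=-\pi_an+L_a{}^be_b,\\
&&\nabla_ae_b&=\Gamma^c_{ab}e_c+L_{ab}\ell+K_{ab}n .
\end{aligned}
\label{conn}
\end{equation}

\subsection{Near-horizon symmetries}

Two Gaussian null charts are related on $\cH$ by $v=f(v',x')$ and $x=y(x')$, with $\dot f=\pa f/\pa v'>0$. When $y$ is the identity, the frame changes by
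\begin{equation}
\ell'=\dot f\,\ell,\qquad e_a'=e_a+z_a\ell,\qquad n'=\dot f^{-1}\big(n+z^ae_a+\tfrac12z^2\ell\big),\qquad z_a=\pa_af .
\label{frame}
\end{equation}
This is a null rotation followed by a boost. The infinitesimal transformations $\xi$ are labelled by $\tau(v,x)$ and $Y^a(x)$, and we abbreviate $\tau_a=\pa_a\tau$.

Reference \cite{DS1} takes $\tau=T+vW$, and separately asks for a definite weight under local rescalings of $\ell$. We impose both requirements at once by keeping $\tau$ general. If $v$ is restricted to be affine, the residual group is exactly the one with $\tau=T+vW$, and the proofs of section \ref{s2} hold unchanged.

\subsection{Boost weights and anomalies}

The anomaly of a quantity of boost weight $w$ is $\Delta_\xi F=\delta_\xi F-(\tau\pa_v+\Lie_Y+w\dot\tau)F$. The weights of $q,\pi,K,\kappa,L$ are $0,0,1,1,-1$. Substituting \eqref{frame} in \eqref{conn} gives $\Delta_\xi q_{ab}=\Delta_\xi K_{ab}=0$ and
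\begin{equation}
\begin{aligned}
\Delta_\xi\kappa&=\ddot\tau, &\Delta_\xi\pi_a&=\pa_a\dot\tau+\kappa\tau_a-K_a{}^b\tau_b,\\
\Delta_\xi L_{ab}&=D_a\tau_b+2\pi_{(a}\tau_{b)},\qquad &\Delta_\xi\Gamma^c_{ab}&=2K^c{}_{(a}\tau_{b)}-K_{ab}\tau^c .
\end{aligned}
\label{anom}
\end{equation}

Until section \ref{s4}, a \emph{functional} is a tensor on $\cS$ whose components are polynomials in $q^{ab}$, $\sqrt q$ and finitely many derivatives of $q_{ab},U^a,V$ at $\rho=0$. Its \emph{order} is the total number of derivatives in a monomial. It is \emph{semi-covariant} of weight $w$ if
\begin{equation}
\delta_\xi F=(\tau\pa_v+\Lie_Y+w\dot\tau)F+\tau^c\,\sN_cF
\label{semi}
\end{equation}
for some functional $\sN_cF$. This may be required off shell or only on shell.

Frame components of spacetime tensors are the basic examples. Let the Lorentz generators act by $(\Sigma_{\mu\nu}X)_\alpha=g_{\mu\alpha}X_\nu-g_{\nu\alpha}X_\mu$ and the Leibniz rule. By \eqref{frame}, the components obey \eqref{semi} with $w=\Sigma_{\ell n}$ and $\sN_c=\Sigma_{c\ell}$. We also need $\sM_c=\Sigma_{cn}$ and the rotations $\sJ_{bc}=\Sigma_{bc}$. On each slot of a component,
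\begin{equation}
\sN_c:\ (\ell,e_a,n)\mapsto(0,\,q_{ac}\ell,\,e_c),\qquad
\sM_c:\ (\ell,e_a,n)\mapsto(e_c,\,q_{ac}n,\,0),
\label{NM}
\end{equation}
and therefore
\begin{equation}
[\sN_c,\sM_b]=w\,q_{bc}+\sJ_{bc}.
\label{NMcomm}
\end{equation}
The rotations $\sJ_{bc}$ act on any tensor on $\cS$.

\section{Covariant observables}\label{s2}

We first restate semi-covariance geometrically and construct two derivatives that preserve it. These two steps lead to the complete list of functionals.

\subsection{Dependence on the frame}

\begin{lemma}\label{lem:frame}
A functional is semi-covariant of weight $w$ if and only if its value at a point $P$ depends on the chart only through the frame $(\ell,e_a,n)$ at $P$, tensorially in $e_a$ and with degree $w$ under boosts. In that case $\sN_cF$ is semi-covariant of weight $w+1$, the $\sN_c$ commute, and under \eqref{frame}
\begin{equation}
F'=\dot f^{\,w}\,\big(e^{z^c\sN_c}F\big)\big|_{v=f(v',x)} .
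\label{finite}
\end{equation}
\end{lemma}

\begin{proof}
Take two charts centred at $P$ with the same frame there. They are related by a map $\varphi=(f,y)$ that agrees with the identity to first order. The maps $\varphi_t=(1-t)\,\mathrm{id}+t\varphi$ are allowed changes of chart near $P$. They are generated by parameters $(\tau_t,Y_t)$ that vanish at $P$ together with their first derivatives. By \eqref{semi}, $F(P)$ is constant along this path, so it depends only on the frame.

Conversely, the variation of a function of the point and the frame consists of transport and of the change of frame. The latter involves only $\dot\tau$, $\pa_aY^b$ and $\tau_a$, which gives \eqref{semi}. It also identifies $\sN_c$ with the generator of null rotations. These form an abelian group normalized by boosts and by linear changes of $e_a$, and the remaining claims follow. The series in \eqref{finite} terminates, as we show below. The same argument applies on shell, because changes of chart map solutions to solutions.
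\end{proof}

\subsection{Covariant derivatives}

Let $K\!\cdot\!F$ denote the sum over the indices of $F$ of their contractions with $K_a{}^b$. Define
\begin{equation}
\sD_vF=(\pa_v-K\!\cdot\,-\,w\kappa-\pi^c\sN_c)F,\qquad
\sD_aF=(D_a-w\pi_a-L_a{}^c\sN_c)F .
\label{sD}
\end{equation}

\begin{lemma}\label{lem:D}
If $F$ is semi-covariant of weight $w$, then $\sD_vF$ and $\sD_aF$ are semi-covariant of weights $w+1$ and $w$, and
\begin{equation}
[\sN_c,\sD_v]=0,\qquad [\sN_c,\sD_a]=q_{ac}\sD_v+wK_{ac}+K_a{}^b\sJ_{bc}.
\label{NDcomm}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{semi} and using \eqref{anom}, we find
\begin{equation}
\begin{aligned}
\Delta_\xi(\pa_vF)&=w\ddot\tau F+(\pa^c\dot\tau-2K^{bc}\tau_b)\sN_cF+\tau^c\pa_v\sN_cF,\\
\Delta_\xi(D_aF)&=\tau_a(\pa_v-K\!\cdot)F+w\,\pa_a\dot\tau\,F+D_a(\tau^c\sN_cF)+\tau^cK_a{}^b\sJ_{bc}F .
\end{aligned}
\end{equation}
The anomalies of the other terms in \eqref{sD} follow from \eqref{anom} by the Leibniz rule. All second derivatives of $\tau$ cancel in the sums. Since the $\sN_c$ commute, what remains is
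\begin{equation*}
\Delta_\xi\sD_vF=\tau^c\sD_v\sN_cF,\qquad
\Delta_\xi\sD_aF=\tau^c\big(\sD_a\sN_c+q_{ac}\sD_v+wK_{ac}+K_a{}^b\sJ_{bc}\big)F.\qedhere
\end{equation*}
\end{proof}

The proof uses only the transformation law. It therefore also applies to independent fields on $\cH$ that obey \eqref{semi} with commuting $\sN_c$. On components of spacetime tensors, \eqref{conn} gives
\begin{equation}
\nabla_\ell=\sD_v,\qquad \nabla_a=\sD_a-K_a{}^b\sM_b .
\label{nabla}
\end{equation}
Equations \eqref{NMcomm} and \eqref{NDcomm} then combine into
\begin{equation}
[\sN_c,\nabla_\ell]=0,\qquad[\sN_c,\nabla_a]=q_{ac}\nabla_\ell .
\label{Nnabla}
\end{equation}

\subsection{Generators}

We now have two infinite families of semi-covariant functionals,
\begin{equation}
K_{a_1\dots a_r}=\sD_{(a_1}\cdots\sD_{a_{r-2}}K_{a_{r-1}a_r)},\qquad
\cT^{(k)}_{ab}=-(\nabla_n)^kC_{anbn}.
\label{gens}
\end{equation}
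The first has weight $1$ and order $r-1$. The second has weight $-k-2$ and order $k+2$.

The second family is easy to write in metric variables. At every $\rho$, the vector $n=\pa_\rho$ is affinely geodesic and $\nabla_n\pa_a=L_a{}^b\pa_b$ modulo $n$. Hence $R_{anbn}=-(\pa_\rho L-L^2)_{ab}$ and
\begin{equation}
\cT^{(k)}_{ab}=\Big[(\pa_\rho-L\,\cdot)^k\big(\pa_\rho L-L^2\big)\Big]^{\TF}_{ab}\Big|_{\rho=0}.
\label{Tk}
\end{equation}
With $q_{ab}=\sum_r\rho^rq^{(r)}_{ab}$, the leading term is $\frac12(k+2)!\,q^{(k+2)}_{\langle ab\rangle}$. The first two cases are
\begin{equation}
\cT^{(0)}=\big(q^{(2)}-L^2\big)^{\TF},\qquad
\cT^{(1)}=\big(3q^{(3)}-2Lq^{(2)}-2q^{(2)}L+4L^3\big)^{\TF}.
\end{equation}
From now on, components are taken with $e_a$ orthonormal. The \emph{$k$-th multiplet} $\cW_k$ is the linear span of the components of all the $\sN_{c_1}\cdots\sN_{c_j}\cT^{(k)}_{ab}$, $j\geq0$.

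\begin{theorem}\label{thm:class}
\emph{(i)} A functional is semi-covariant if and only if its components are polynomials, of definite weight and covariant under rotations of $e_a$, in the components of the tensors $\nabla^kR$ and $K_{a_1\dots a_r}$. The independent components of the $K_{a_1\dots a_r}$ obey no relation with each other or with the curvature.

\emph{(ii)} On shell the same holds with the $\nabla^kR$ replaced by the multiplets $\cW_k$. Bases of the $\cW_k$ and the independent components of the $K_{a_1\dots a_r}$ are together algebraically independent. Each $\cW_k$ is the irreducible trace-free representation of $O(1,d+1)$ with Young diagram $(k+2,2)$.
\end{theorem}

\begin{proof}
Such polynomials are semi-covariant by the two lemmas. For the converse, Lemma \ref{lem:frame} allows us to evaluate $F(P)$ in any chart with the given frame at $P$. We construct a convenient one.

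\emph{Step 1: a normal chart.} Let $(X^+,X^-,X^a)$ be Riemann normal coordinates at $P$ for the frame $(\ell,n,e_a)$. The Taylor coefficients of the metric in these coordinates are universal polynomials in the components of the $\nabla^kR$ at $P$ \cite{ABP}. The intersection of $\cH$ with $X^+=0$ is a spacelike graph
\begin{equation}
X^-=h(X^a),\qquad h(0)=0,\quad\pa_ah(0)=0 .
\label{graph}
\end{equation}
Take it as the cut $v=0$, with $x^a=X^a$. Normalize $\ell$ on it by $\ell(X^+)=1$, and choose $v$ affine.

The map from $(v,\rho,x)$ to $X$ is obtained by solving the algebraic equations for the null normals, and the geodesic equation along $\ell$ and then along $n$. The Jacobians of the algebraic equations at $P$ are constant invertible matrices. Each Taylor coefficient of the map is therefore a polynomial in those of the metric and of $h$. So is each derivative of $q_{ab},U^a,V$ at $P$, where $q_{ab}=\delta_{ab}$.

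It follows that $F(P)$ is a polynomial in the curvature components and in $h_{a_1\dots a_r}=\pa_{a_1}\cdots\pa_{a_r}h(0)$. The construction commutes with constant rescalings of lengths. It thus preserves the order, if $\nabla^kR$ is given order $k+2$ and $h_{a_1\dots a_r}$ order $r-1$.

\emph{Step 2: elimination of $h$.} Apply Step 1 to $K_{a_1\dots a_r}$, which has order $r-1$. The $r$-th derivatives of $h$ can enter only linearly and with constant coefficients, so these coefficients can be computed in flat space to first order in $h$. There $K_{ab}=\pa_a\pa_bh$ by \eqref{conn}, and $\sD_a=\pa_a$ on first-order quantities. Hence
\begin{equation}
K_{a_1\dots a_r}=h_{a_1\dots a_r}+\text{polynomial in the curvature and in lower derivatives of }h .
\end{equation}
This triangular system has a polynomial inverse. Moreover $h$ is arbitrary, since in any metric the graph \eqref{graph} generates a null hypersurface near $P$. This proves (i).

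\emph{Step 3: the Einstein equations.} Let $\cV_k$ be the space of totally trace-free tensors $\Omega_{\alpha\beta\mu\nu;\lambda_1\dots\lambda_k}$ that have the Riemann symmetries in the first four indices, are symmetric in the last $k$, and obey $\Omega_{\alpha\beta[\mu\nu;\lambda_1]\dots\lambda_k}=0$. This is the irreducible representation of $O(1,d+1)$ with diagram $(k+2,2)$ \cite{Weyl}. Let $\Pi$ be the invariant orthogonal projection onto it.

On shell, $R-C$ is a constant-curvature tensor, and $C$ is divergence-free and obeys the Bianchi identity. So $\nabla^kC$ satisfies the linear conditions defining $\cV_k$ up to commutators of derivatives, which are polynomials in lower derivatives of the curvature. By induction, the components of the $\Pi\nabla^kC$ generate all curvature components. Appendix \ref{appA} shows that they can be prescribed freely. Together with Step 2, this gives algebraic independence.

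\emph{Step 4: the multiplets.} For a complex null vector $u$ tangent to the cut, the tensor $(u\wedge n)\otimes(u\wedge n)\otimes n^{\otimes k}$ lies in the complexification of $\cV_k$. The products $u^au^b$ span the symmetric trace-free tensors, so $\cT^{(k)}_{ab}$ consists of non-zero components of $\Pi\nabla^kC$. Their span is preserved by boosts and by $O(d)$, and is annihilated by the $\sM_b$.

By the Poincar\'e--Birkhoff--Witt theorem, $\cW_k$ is then preserved by the Lorentz algebra. It is also preserved by $O(d)$ and by $-1$, hence by all of $O(1,d+1)$. By irreducibility it contains every component of $\Pi\nabla^kC$.
\end{proof}

We record two consequences. First, a functional of order $p$ has $|w|\leq p$. Since $\sN_c$ preserves the order and raises the weight, the series \eqref{finite} stops at degree $p-w$. Second,
\begin{equation}
Q\in\cW_k\ \text{of weight }w<k+2,\quad \sN_cQ=0\ \text{for all }c\quad\Longrightarrow\quad Q=0 .
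\label{inj}
\end{equation}
Indeed, such elements would generate an invariant subspace with weights at most $w$, whereas $\cW_k$ contains $(\nabla_\ell)^kC_{a\ell b\ell}$.

\subsection{Two-derivative functionals}

The multiplet $\cW_0$ consists of $\cT_{ab}=\cT^{(0)}_{ab}$ and of the following tensors, computed on shell from \eqref{conn}:
\begin{equation}
\begin{aligned}
\cP_{abc}&=C_{cnab}=2(D+\pi)_{[a}L_{b]c},\\
\cA_{abce}&=C_{abce}=\cR_{abce}+2K_{a[c}L_{e]b}+2L_{a[c}K_{e]b}-\tfrac{4\Lambda}{d(d+1)}\,q_{a[c}q_{e]b},\\
\cF_{ab}&=C_{\ell nab}=2\pa_{[a}\pi_{b]}-2K_{c[a}L^c{}_{b]},\\
\cJ_{abc}&=C_{c\ell ab}=2(D-\pi)_{[a}K_{b]c},\\
\cN_{ab}&=-C_{a\ell b\ell}=(\pa_v-\kappa)K_{ab}-K_{ac}K^c{}_b .
\end{aligned}
\end{equation}
Set $\cP_b=\cP_{ab}{}^a$, $\cJ_b=\cJ_{ab}{}^a$ and $\cA_{ab}=C_{anb\ell}=\frac12(\cA^c{}_{acb}-\cF_{ab})$. The rule \eqref{NM} gives $\Delta_\xi\cN_{ab}=0$ and
\begin{equation}
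\begin{aligned}
\Delta_\xi\cT_{ab}&=2\tau_{(a}\cP_{b)}+2\tau^c\cP_{c(ab)},\\
\Delta_\xi\cP_{abc}&=\tau^e\cA_{ceab}+\tau_c\cF_{ab}-\tau_a\cA_{cb}+\tau_b\cA_{ca},\\
\Delta_\xi\cA_{abce}&=\tau_b\cJ_{cea}-\tau_a\cJ_{ceb}+\tau_e\cJ_{abc}-\tau_c\cJ_{abe},\\
\Delta_\xi\cF_{ab}&=-\tau^c\cJ_{abc}-2\tau_{[a}\cJ_{b]},\qquad\qquad
\Delta_\xi\cJ_{abc}=2\tau_{[a}\cN_{b]c}.
\end{aligned}
\end{equation}
For $d=2$ we have $\cP_{abc}=q_{ac}\cP_b-q_{bc}\cP_a$, and likewise for $\cJ$. We recover the functionals of \cite{DS1} and the pattern \eqref{pattern}. For example, $\Delta_\xi\cT_{ab}=4\cP_{\langle a}\tau_{b\rangle}$ and $\Delta_\xi\cP_a=3\cA_{ab}\tau^b$.

By Theorem \ref{thm:class}, the only other generators of order at most two are $K_{ab}$ and $K_{abc}$. The functionals of \cite{DS1} are therefore the only non-constant ones with $w\leq0$ at this order. At $w=1$ their list must be completed by $K_{abc}=(D-\pi)_{(a}K_{bc)}$. From \eqref{NDcomm} and $\sD_vK=\cN-K^2$,
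\begin{equation}
\Delta_\xi K_{abc}=\tau_{(a}\cN_{bc)}+3\tau^eK_{e(a}K_{bc)}-3\tau_{(a}(K^2)_{bc)} .
\end{equation}

\subsection{$w<-2$ functionals in four dimensions}

For $d=2$, take a complex dyad with $q_{ab}=2m_{(a}\mb_{b)}$, and let $s=\sJ_{\mb m}$ be the spin. By \eqref{NMcomm}, the pairs $(\sN_m,\sM_\mb)$ and $(\sN_\mb,\sM_m)$ generate two commuting copies of $\mathfrak{sl}_2$, with Cartan elements $w+s$ and $w-s$. The component $\cT^{(k)}_{\mb\mb}$ is a lowest-weight vector, with eigenvalues $-(k+4)$ and $-k$. It generates components $Q^{(k)}_{i,j}$, with $0\leq i\leq k+4$ and $0\leq j\leq k$, normalized by $Q^{(k)}_{k+4,k}=\cT^{(k)}_{\mb\mb}$ and
\begin{equation}
\Delta_\xi Q^{(k)}_{i,j}=i\,\tau_\mb\,Q^{(k)}_{i-1,j}+j\,\tau_m\,Q^{(k)}_{i,j-1},\qquad w=k+2-i-j,\quad s=2-i+j .
\label{twoindex}
\end{equation}
The lowering operators act by $\sM_\mb Q_{i,j}=(k+4-i)Q_{i+1,j}$ and $\sM_mQ_{i,j}=(k-j)Q_{i,j+1}$. The real and imaginary parts of these components form a basis of $\cW_k$, which has dimension $2(k+1)(k+5)$.

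For $k=0$ we write $Q_i=Q^{(0)}_{i,0}$. These are the Weyl scalars up to an overall sign, and \eqref{twoindex} is \eqref{pattern}. At higher order, the single chain is replaced by a two-index array.

\subsection{Anomaly-free functionals}

A functional with $\sN_cF=0$ does not depend on the cut through $P$. The next result restricts such quantities, both off shell and on shell.

\begin{theorem}\label{thm:pos}
A non-zero semi-covariant functional with $\sN_cF=0$ has $w\geq0$. If $w=0$, its components are scalar curvature invariants of spacetime. In particular, a functional of negative weight is determined by its anomaly.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:class}, a component of $F$ is uniquely a polynomial in the independent components of the $K_{a_1\dots a_r}$, with curvature polynomials as coefficients. Order the monomials lexicographically, with variables of larger $r$ ranking higher.

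The functional $\sN_cK_{a_1\dots a_r}$ has order $r-1$ and weight $2$. It can therefore contain only curvature and variables of smaller $r$. So $\sN_c$ maps each monomial to a combination of strictly smaller ones, and the coefficient $\phi$ of the largest monomial in $F$ obeys $\sN_c\phi=0$.

Now $\phi$ lies in a finite-dimensional representation of the Lorentz algebra. For each $c$ it is a highest-weight vector of the $\mathfrak{sl}_2$ generated by $\sN_c$ and $\sM_c$. Hence $w(\phi)\geq0$, and equality implies $\sM_c\phi=0$ for all $c$, so that $\phi$ is Lorentz invariant. Finally, $w$ equals $w(\phi)$ plus the degree of the largest monomial. Thus $w\geq0$, and $w=0$ forces this monomial to be $1$ and $\phi$ to be invariant.
\end{proof}

\section{Evolution equations}\label{s3}

By Lemma \ref{lem:D} and Theorem \ref{thm:class}, the time derivative $\sD_v$ of any generator is again a polynomial in the generators. For the multiplets there is a sharper statement, in which the time derivative is traded for spatial derivatives within the same multiplet.

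\subsection{Evolution equation for arbitrary $w$}

For $Q\in\cW_k$ of weight $w$, define
\begin{equation}
\begin{aligned}
\cE[Q]&=(k+2-w)\,\sD_vQ-\sD^c\sN_cQ+K^{bc}\sM_b\sN_cQ\\
&=(k+2-w)\,\nabla_\ell Q-\nabla^c\sN_cQ .
\end{aligned}
\label{E}
\end{equation}
Through \eqref{sD}, the first line is explicit in $\kappa,\pi,K,L$ and the members of the multiplet.

\begin{theorem}\label{thm:evol}
The expression $\cE[Q]$ is semi-covariant of weight $w+1$, and
\begin{equation}
\sN_c\,\cE[Q]=\cE[\sN_cQ].
\label{Epattern}
\end{equation}
On shell, $\cE[Q]=\cB[Q]$. The source vanishes for $k=0$. For $k\geq1$ it is a sum of products of components of $\nabla^iR$ and $\nabla^jC$ with $i+j=k-1$, given by the recursion \eqref{rec} below.
\end{theorem}

\begin{proof}
Semi-covariance follows from Lemma \ref{lem:D}. By \eqref{Nnabla},
\begin{equation*}
\sN_c\,\cE[Q]=(k+1-w)\nabla_\ell\sN_cQ-\nabla^b\sN_b\sN_cQ=\cE[\sN_cQ].
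\end{equation*}
To evaluate $\cE$ on shell, define for $X=\nabla^kC$ the spacetime tensor
\begin{equation}
\cB_\mu[X]=(k+2)\nabla_\mu X-\nabla^\nu\Sigma_{\nu\mu}X .
\end{equation}
Contract with $\ell^\mu$ and use $g^{\mu\nu}=q^{\mu\nu}-2\ell^{(\mu}n^{\nu)}$. The transverse derivative drops out, because $\Sigma_{\ell\ell}=0$, and we get $\nabla^\nu\Sigma_{\nu\ell}X=\nabla^c\sN_cX+w\nabla_\ell X$. So $\cE[Q]$ is the component of $\ell^\mu\cB_\mu[X]$ that corresponds to $Q$, which we call $\cB[Q]$.

For $k=0$, the vanishing divergence of $C$ and the Bianchi identity give
\begin{equation*}
\nabla^\nu(\Sigma_{\nu\mu}C)_{\alpha\beta\gamma\delta}
=\nabla_\alpha C_{\mu\beta\gamma\delta}+\nabla_\beta C_{\alpha\mu\gamma\delta}+\nabla_\gamma C_{\alpha\beta\mu\delta}+\nabla_\delta C_{\alpha\beta\gamma\mu}
=2\nabla_\mu C_{\alpha\beta\gamma\delta},
\end{equation*}
so $\cB_\mu[C]=0$. To pass from $k$ to $k+1$, note that
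\begin{equation*}
\Sigma_{\nu\mu}\nabla_\alpha X=\nabla_\alpha\Sigma_{\nu\mu}X+g_{\nu\alpha}\nabla_\mu X-g_{\mu\alpha}\nabla_\nu X .
\end{equation*}
Taking the divergence gives
\begin{equation}
\cB_\mu[\nabla_\alpha X]=\nabla_\alpha\cB_\mu[X]+(k+3)[\nabla_\mu,\nabla_\alpha]X-[\nabla^\nu,\nabla_\alpha]\Sigma_{\nu\mu}X+g_{\mu\alpha}\Box X .
\label{rec}
\end{equation}
The commutators are bilinear in curvature by the Ricci identity. So is $\Box C$, by the divergence of the Bianchi identity, and hence so is $\Box\nabla^kC$. The claim follows by induction.
\end{proof}

The system is triangular. Given $q,\kappa,\pi,L$, each equation is a linear transport equation along the generators of $\cH$, sourced by members of higher weight and by lower multiplets. The coefficient $k+2-w$ vanishes only on the top component $\sD_v^k\cN_{ab}$, which is the free radiative datum. At the bottom, \eqref{NMcomm} gives $K^{bc}\sM_b\sN_c\cT^{(k)}=(k+2)\theta\,\cT^{(k)}$, so that in every dimension
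\begin{equation}
\Big(\sD_v+\frac\theta2\Big)\cT^{(k)}_{ab}=\frac{\sD^c\sN_c\cT^{(k)}_{ab}+\cB[\cT^{(k)}_{ab}]}{2(k+2)} .
\label{Tevol}
\end{equation}

\subsection{Evolution equations in four dimensions}

In the basis \eqref{twoindex}, the hierarchy reads
\begin{equation}
\begin{aligned}
&(i+j)\sD_vQ_{i,j}-i\,\sD_\mb Q_{i-1,j}-j\,\sD_mQ_{i,j-1}+\tfrac12\big[i(k+5-i)+j(k+1-j)\big]\theta\,Q_{i,j}\\
&\qquad+i(k-j)K_{\mb\mb}Q_{i-1,j+1}+j(k+4-i)K_{mm}Q_{i+1,j-1}=\cB[Q_{i,j}] .
\end{aligned}
\end{equation}
For $k=0$ we have $\cE[Q_i]=i\,\cE_i$, where
\begin{equation}
\cE_i=\sD_vQ_i-\sD_\mb Q_{i-1}+\tfrac12(5-i)\,\theta\,Q_i .
\label{Ei}
\end{equation}
Expanding with \eqref{sD} reproduces the evolution equations of \cite{DS1}. For instance, with $\cA=\cA^a{}_a=2\,\mathrm{Re}\,Q_2$, the real part of $\cE_2=0$ is
\begin{equation}
\pa_v\cA+\tfrac32\theta\cA-(D_a+\pi_a)\cJ^a+L_{ab}\cN^{ab}=0 .
\end{equation}
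Equation \eqref{Epattern} becomes $\Delta_\xi\cE_i=(i-1)\tau_\mb\,\cE_{i-1}$, as in \cite{DS1,DS2}.

The first equation beyond that system is the one for $w=-3$. For $\Lambda=0$, appendix \ref{appB} gives
\begin{equation}
\Big(\sD_v+\frac\theta2\Big)\cT^{(1)}_{\mb\mb}=\frac56\,\sD_\mb Q^{(1)}_{4,1}+\frac16\,\sD_mQ^{(1)}_{5,0}-\frac{20}3\big(Q_2Q_4-Q_3^2\big).
\label{T1}
\end{equation}

\subsection{Uniqueness}

Checking that an equation is covariant does not show that symmetry determines it. To pose that question, we forget the origin of $\cW_k$. We regard its members as independent fields on an arbitrary boundary $\cH$, with the same transformation law, and define $\nabla_\ell$ and $\nabla_a$ on them by \eqref{nabla}.

A \emph{first-order evolution system} assigns linearly to each $Q$ of weight $w<k+2$ an expression
\begin{equation}
\cE'[Q]=(k+2-w)\,\pa_vQ+\dots
\end{equation}
The dots are any constant-coefficient combination of first spatial derivatives of the fields and of the fields multiplied by $\kappa$, $\pi$, $K$ or $L$. These are all the linear terms with one derivative, other than further time derivatives. The top component is left free, so we set $\cE'=0$ on it.

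\begin{theorem}\label{thm:rigid}
Let every $\cE'[Q]$ be semi-covariant of weight $w+1$.

\emph{(i)} For any $d$ and $k$, if $\sN_c\cE'[Q]=\cE'[\sN_cQ]$, then $\cE'=\cE$.

\emph{(ii)} For $d=2$ and $k=0$, it suffices that each anomaly $\sN_c\cE'[Q]$ be some constant linear combination of the expressions $\cE'$. Thus \eqref{Ei} is the only invariant first-order evolution system.
\end{theorem}

\begin{proof}
For a given $Q$, we can write
\begin{equation*}
(\cE'-\cE)[Q]=\nabla^a\phi_a+K^{ab}\psi_{ab}+\kappa\chi+\pi^a\chi_a+L^{ab}\chi_{ab},
\end{equation*}
where $\phi_a,\psi_{ab},\chi,\chi_a,\chi_{ab}$ belong to $\cW_k$, and $\psi_{ab},\chi_{ab}$ are symmetric. By \eqref{anom}, the last three terms have anomalies containing $\ddot\tau$, $\pa_a\dot\tau$ and $D_a\tau_b$. These are independent at a point, so $\chi=\chi_a=\chi_{ab}=0$. Homogeneity gives $\phi_a$ the weight $w+1$ and $\psi_{ab}$ the weight $w$. By \eqref{Nnabla},
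\begin{equation}
\sN_c(\cE'-\cE)[Q]=\nabla_\ell\phi_c+\nabla^a\sN_c\phi_a+K^{ab}\sN_c\psi_{ab}.
\label{diff}
\end{equation}
We argue by descending induction on $w$, assuming that $\cE'=\cE$ on all higher weights.

In case (i), the expression \eqref{diff} vanishes. The fields, their derivatives and $K_{ab}$ are independent, so $\phi_c=0$ and $\sN_c\psi_{ab}=0$. Then $\psi_{ab}=0$ by \eqref{inj}.

In case (ii), the expression \eqref{diff} equals $\cE[\eta_c]$ for some $\eta_c$ of weight $w+1$. For $w=1$ this is zero, and we conclude as before. For $w\leq0$, comparison with the second line of \eqref{E} gives $\psi_{ab}=0$ again, together with $\eta_c=\phi_c/(1-w)$ and
\begin{equation}
(1-w)\,\sN_c\phi_a=-\sN_a\phi_c .
\label{sym}
\end{equation}
If $w\leq-1$, applying \eqref{sym} twice gives $\sN_c\phi_a=0$, so $\phi_a=0$ by \eqref{inj}.

If $w=0$, each $\phi_a$ is a combination of $Q_1$ and $\bar Q_1$. The $mm$ and $\mb\mb$ components of \eqref{sym} force $\phi_m=\alpha\bar Q_1$ and $\phi_\mb=\beta Q_1$ with constant $\alpha,\beta$. The mixed component then reads $\alpha\bar Q_0+\beta Q_0=0$, so $\alpha=\beta=0$.
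\end{proof}

In part (ii) we did not assume duality symmetry, since $\cE'$ was allowed to mix $Q_i$ with $\bar Q_i$. The invariance of \eqref{Ei} under $Q_i\to e^{\mathrm i\vartheta}Q_i$ is therefore a consequence of near-horizon symmetry.

\section{Obstruction at $w=-3$}\label{s4}

The functional $\cT^{(1)}_{ab}$ has weight $-3$, but it starts a new multiplet. To continue \eqref{pattern} itself we would need a tensor with
\begin{equation}
\Delta_\xi\mathrm Q_{abc}=5\,\cT_{\langle ab}\tau_{c\rangle}.
\label{Q5}
\end{equation}
For $d=2$, its component $Q_5=\mathrm Q_{\mb\mb\mb}$ would be the spin-3 aspect, expected to obey \eqref{Ei} with $i=5$.

Counting derivatives excludes a polynomial solution of \eqref{Q5}, but much more is true. In this section $\Lambda=0$, and a \emph{rule} is any assignment of a tensor field on $\cH$ to each vacuum metric \eqref{metric}. The rule may depend in an arbitrary way on the germ of the metric at the point. It may even be non-local, provided that its domain includes metrics with $\cS=\mathbb R^d$.

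\begin{theorem}\label{thm:nogo}
\emph{(i)} For any $d\geq2$, no rule transforms according to \eqref{Q5}.

\emph{(ii)} For $d=2$, no rule that commutes with translations of $v$ solves $\cE_5=0$.
\end{theorem}

\begin{proof}
(i) The plane wave
\begin{equation}
\dd s^2=-2\,\dd v\,\dd\rho+q_{ab}(\rho)\,\dd x^a\dd x^b
\end{equation}
has the form \eqref{metric}. It is Ricci flat when $\pa_\rho L-L^2$ is trace-free. This is one ordinary differential equation for $\det q$, so we can choose a solution with $\cT_{ab}\neq0$ at $\rho=0$. For any constant $\beta_a\neq0$, the vector
\begin{equation}
\xi=\beta_ax^a\,\pa_v+\beta_a\Big(\int_0^\rho q^{ab}\,\dd\rho'\Big)\pa_b
\end{equation}
is the near-horizon generator with $\tau=\beta_ax^a$ and $Y=0$. It is also a Killing vector, since
\begin{equation*}
\Lie_\xi\,\dd s^2=-2\beta_a\,\dd x^a\dd\rho+2\beta_a\,\dd\rho\,\dd x^a=0 .
\end{equation*}
Its flow leaves the metric unchanged, so $\delta_\xi\mathrm Q=0$ for every rule. At $x=0$ both $\tau$ and $\dot\tau$ vanish, and \eqref{Q5} reduces to $\cT_{\langle ab}\beta_{c\rangle}=0$. This says that the irreducible real polynomial $x^2$ divides $(\cT_{ab}x^ax^b)(\beta_cx^c)$. It must then divide the first factor, which is impossible for a non-zero trace-free $\cT_{ab}$.

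(ii) Take the vacuum metric
\begin{equation}
\dd s^2=-2\,\dd v\,\dd u+\Phi\,\dd u^2+\delta_{ab}\,\dd x^a\dd x^b,\qquad\Phi=\mathrm{Re}\,(x^1+\mathrm ix^2)^3,
\end{equation}
with $\cH=\{u=0\}$ and coordinates $(v,x^a)$ on it. On $\cH$ we have $\kappa=\pi_a=K_{ab}=L_{ab}=0$ and $\cT_{ab}=\frac12\pa_a\pa_b\Phi$. The equation $\cE_5=0$ becomes
\begin{equation}
\pa_vQ_5=\tfrac12(\mb^a\pa_a)^3\Phi\neq0 .
\end{equation}
But $\pa_v$ is a Killing vector, so the metric in the associated Gaussian null chart is independent of $v$. A rule that commutes with translations of $v$ then gives $\pa_vQ_5=0$.
\end{proof}

The obstruction disappears once extra data are supplied. Introduce independent fields $Q_i$ for $i\geq5$, with $w=s=2-i$ and $\Delta_\xi Q_i=i\,\tau_\mb Q_{i-1}$. Equation \eqref{NDcomm} gives
\begin{equation}
[\sN_m,\sD_\mb]=\sD_v+\tfrac12\theta\,(w+s),\qquad[\sN_\mb,\sD_\mb]=K_{\mb\mb}\,(w-s).
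\end{equation}
It follows that $\Delta_\xi\cE_i=(i-1)\tau_\mb\,\cE_{i-1}$ for every $i$, whatever the shear. Values of the new fields on one cut thus determine, through $\cE_i=0$, a tower that obeys \eqref{pattern} for all $w\leq2$.

This agrees with \cite{RZ,KMR,DS2}, where the higher aspects are defined through the recursion. Theorem \ref{thm:nogo} shows that the integration constants cannot be removed by any local prescription. It does not exclude prescriptions that are non-local on a compact cut, or that are defined only on a restricted class of metrics.

\section{Conclusion}

We have classified the semi-covariant functionals of a finite null boundary. The recursive construction of \cite{DS1}, in which a lowest-weight functional generates the others through its anomalies, works at every order of the radial expansion and in every dimension. Together with the derivatives of the longitudinal extrinsic curvature, it produces all polynomial functionals, with no relations among the generators. The multiplets obey the single equation $\cE[Q]=\cB[Q]$, whose linear part is fixed by symmetry. The original five-term pattern, on the other hand, has no local continuation.

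Our classification is pointwise. Charges and entropies need to be covariant only up to a divergence on the cut, and classifying them is a cohomological problem that we have not addressed. The free generators found here reduce much of that problem to algebra. It would also be useful to know which combinations of the $\cT^{(k)}_{ab}$ give conserved charges on extremal horizons, where \eqref{Tevol} simplifies.

\appendix

\section{Free data of the Einstein equations}\label{appA}

We show that any sequence of tensors in $\cV_0,\cV_1,\dots$ occurs as $\Pi\nabla^kC$ at the origin for some Taylor series solution. In four dimensions this is Penrose's result \cite{Penrose,AT}.

We proceed by induction on $k$, starting from the flat metric. Suppose that $g=\eta+O(X^2)$ has the prescribed data below level $k$, and that $G_{\mu\nu}+\Lambda g_{\mu\nu}=O(X^k)$. Let $E_{\mu\nu}$ be the degree-$k$ part of this tensor. The contracted Bianchi identity gives $\pa^\mu E_{\mu\nu}=0$.

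Add to $g$ a homogeneous polynomial $\chi_{\mu\nu}$ of degree $k+2$. This leaves the lower data unchanged, and changes $E_{\mu\nu}$ by the linearized Einstein tensor of $\chi$. To cancel $E_{\mu\nu}$, it suffices that the trace-reversed tensor $\bar\chi$ obey
\begin{equation}
\Box\bar\chi_{\mu\nu}=2E_{\mu\nu},\qquad\pa^\mu\bar\chi_{\mu\nu}=0,
\end{equation}
with the flat wave operator. The first equation has a polynomial solution, because $\Box$ is surjective on polynomials. The divergence $u_\nu$ of this solution solves the wave equation.

The operator $\pa_0$ is surjective on polynomial solutions of the wave equation, as one sees by inverting the spatial Laplacian on the Cauchy data. We can therefore find a solution $\bar\chi'$ of the wave equation with
\begin{equation}
\bar\chi'_{IJ}=0,\qquad\pa^0\bar\chi'_{0I}=u_I,\qquad\pa^0\bar\chi'_{00}=u_0-\pa^I\bar\chi'_{0I},
\end{equation}
where $I,J$ are spatial indices. Subtracting it removes the divergence.

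Finally, for any $\Omega\in\cV_k$ we may add
\begin{equation}
\chi_{\mu\nu}=-\frac{2(k+1)}{(k+3)!}\,\Omega_{\mu\alpha\nu\beta;\lambda_1\dots\lambda_k}X^\alpha X^\beta X^{\lambda_1}\cdots X^{\lambda_k}.
\end{equation}
This tensor is trace-free, divergence-free and solves the wave equation, so it does not change $E_{\mu\nu}$. It is the standard linear term of the expansion in normal coordinates, and it shifts $\nabla^kC$ at the origin by $\Omega$. Thus $\Pi\nabla^kC$ can be given any value, which completes the induction.

\section{The first source term}\label{appB}

Let $d=2$, $\Lambda=0$ and $Z=Q_2Q_4-Q_3^2$. The Ricci identity $[\nabla_\mu,\nabla_\nu]=\frac12C^{\alpha\beta}{}_{\mu\nu}\Sigma_{\alpha\beta}$ reads
\begin{equation}
[\nabla_\mu,\nabla_\nu]Q_i=(2-i)\big(C_{m\mb\mu\nu}-C_{\ell n\mu\nu}\big)Q_i-i\,C_{\mb n\mu\nu}Q_{i-1}-(4-i)\,C_{m\ell\mu\nu}Q_{i+1}.
\end{equation}
The components we need are
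\begin{equation}
\begin{gathered}
Q_4=-C_{\mb n\mb n},\qquad Q_3=-C_{\ell n\mb n}=C_{m\mb\mb n},\\
Q_2=C_{m\ell\mb n}=\tfrac12(C_{m\mb\ell n}-C_{\ell n\ell n})=\tfrac12(C_{\ell nm\mb}-C_{m\mb m\mb}).
\end{gathered}
\end{equation}
They give
\begin{equation}
[\nabla_\ell,\nabla_n]Q_4=-4Z,\qquad[\nabla_\mb,\nabla_n]Q_3=2Z,\qquad[\nabla_m,\nabla_\mb]Q_4=4Z .
\end{equation}
The Bianchi identities $\nabla_\ell Q_4=\nabla_\mb Q_3$ and $\nabla_mQ_4=\nabla_nQ_3$ then imply $(\nabla_\ell\nabla_n-\nabla_\mb\nabla_m)Q_4=-6Z$, and hence $\Box Q_4=12Z$. Setting $X=C$, $\mu=\ell$ and $\alpha=n$ in \eqref{rec}, we obtain
\begin{equation}
\cB[\cT^{(1)}_{\mb\mb}]=3[\nabla_\ell,\nabla_n]Q_4-\big(4[\nabla_\mb,\nabla_n]Q_3-2[\nabla_\ell,\nabla_n]Q_4\big)-\Box Q_4=-40Z .
\end{equation}
Inserting this in \eqref{Tevol} gives \eqref{T1}.

\end{document}
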